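\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\en}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\as}{a_{\mathrm{s}}}
\newcommand{\BL}{\mathrm{BL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Liouville theorem for stationary and ergodic environments without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order Liouville property is proved for every random walk in a stationary and ergodic space-time environment that is at most diffusive and admits square integrable harmonic coordinates: almost surely, each caloric function of subquadratic growth is an affine function of these coordinates. No ellipticity, reversibility, divergence structure or mixing is assumed. The theorem applies to scalar parabolic equations with degenerate, non-symmetric and time-dependent coefficients under first moment conditions, and to every ergodic percolation cluster with non-degenerate effective conductivity. In this generality the growth exponent cannot be raised: above two, the space of harmonic functions may be infinite dimensional.
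\end{abstract}

\maketitle

\section{Introduction and main results.}

The subject of this paper is the classification of ancient solutions of linear parabolic equations in random media. The model is
\begin{equation}\label{i_eq}
u_t=\nabla\cdot a\nabla u\quad\textrm{in}\;\;\R^d\times(-\infty,0),
\end{equation}
where the law $\en{\cdot}$ of $a$ is stationary and ergodic in space and time. For bounded and uniformly elliptic $a$, Bella, Chiarini and Fehrman \cite{BCF} showed that, almost surely, a solution growing like a power $1+\alpha<2$ of the parabolic distance has the form $c+\xi\cdot\Phi$. Here $\Phi_i=x_i+\phi_i$ are the harmonic coordinates defined by the correctors $\phi_i$. They proposed the extension to degenerate environments as a further problem.

Their proof rests on energy estimates that hold for each realization and on each large scale. For degenerate coefficients, arguments of this kind require high moments of $a$ and $a^{-1}$. It will be shown that, for scalar equations, no such estimates are needed. The Liouville property follows from the existence of harmonic coordinates and a diffusive upper bound, and it is therefore best stated for a general random walk in a random environment.

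Let $d\geq1$, let $\G$ be $\Z^d$ or $\R^d$, and let $\mathrm{d}x$ denote the counting or Lebesgue measure. Let $(\Omega,\mathcal{F},\en{\cdot})$ be a standard probability space on which $\G\times\Z$ acts measurably by shifts $\tau_z$. A measurable family of probability densities $p(\omega,\cdot)$ on $\G$ defines a Markov chain $Z_n=(X_n,n)$ with $Z_0=0$: the increment $X_{n+1}-X_n$ has density $p(\omega_n,\cdot)$, where
$$\omega_n:=\tau_{Z_n}\omega$$
is the environment seen from the walk. Its law and expectation are denoted $P^\omega$ and $E^\omega$, their averages over $\en{\cdot}$ are denoted $\PP$ and $\E$, and $p^\omega(z;z')$ is the transition density from $z$ to a later point $z'$. A measurable function $u$ is \emph{caloric} if $u(Z_n)$ is a $P^\omega$-martingale, and \emph{caloric up to time $N$} if this holds for $n\leq N$. Step $n$ of the walk corresponds to time $-n$ in \eqref{i_eq}, so caloric functions are the ancient solutions.

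The assumptions are the following.
\begin{enumerate}
\item[(A1)] The measure $\en{\cdot}$ is invariant and ergodic for the chain $(\omega_n)$.
\item[(A2)] The walk is at most diffusive: $\sup_{n\geq1}n^{-\delta}\,\E|X_n|^{2\delta}<\infty$ for each $\delta\in(0,1)$.
\item[(A3)] There exist harmonic coordinates. That is, there is a measurable $\R^d$-valued function $\Phi(\omega,x,n)$ such that $M_n:=\Phi(\omega,Z_n)$ satisfies, almost surely and for all $m,n\geq0$,
$$M_{m+n}-M_m=\Phi(\omega_m,Z_{m+n}-Z_m)\quad\textrm{and}\quad E^\omega M_1=0,$$
and such that $\Sigma:=\E[M_1\otimes M_1]$ is finite and invertible.
\item[(A4)] $\en{\int p\log_+p\dd x}<\infty$. This is automatic when $\G=\Z^d$.
\end{enumerate}
The main theorem is the following.

\begin{theorem}\label{t_main}
Assume (A1)--(A4). For $\en{\cdot}$-a.e.\ $\omega$ the following holds. If $u$ is caloric and, for some $\alpha\in[0,1)$ and $C<\infty$,
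\begin{equation}\label{i_growth}
|u(x,n)|\leq C\left(1+|x|+\sqrt{n}+|\Phi(\omega,x,n)|\right)^{1+\alpha},
\end{equation}
then there exist unique $c\in\R$ and $\xi\in\R^d$ such that $u=c+\xi\cdot\Phi$ at $Z_n$, for every $n$ and $P^\omega$-almost surely.
\end{theorem}

The presence of $\Phi$ in \eqref{i_growth} only enlarges the class of admissible functions. It guarantees that the coordinates themselves belong to the class, since no sublinearity of $\Phi-x$ is assumed. For a balanced walk, which corresponds to an equation in non-divergence form, one can take $\Phi=x$. In that case the theorem says that subquadratic caloric functions are affine along the walk whenever the steps have a finite, non-degenerate covariance under an ergodic invariant measure.

For equation \eqref{i_eq}, the assumptions reduce to first moment conditions. Let $\as$ denote the symmetric part of $a$. Weak solutions are identified with their continuous representatives.

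\begin{theorem}\label{t_pde}
Let $\en{\cdot}$ be a stationary and ergodic ensemble of measurable fields $a:\R^{d+1}\to\R^{d\times d}$ with $\as$ positive definite. Assume that $a$ and $\as^{-1}$ are almost surely locally bounded and that
\begin{equation}\label{i_moments}
\en{|a\as^{-1}a^T|}+\en{|\as^{-1}|}<\infty.
\end{equation}
There exist weak solutions $\Phi_1,\ldots,\Phi_d$ of $u_t=\nabla\cdot a\nabla u$ on $\R^{d+1}$ with stationary gradients satisfying $\en{\nabla\Phi_i}=e_i$ and $\en{\nabla\Phi_i\cdot a\nabla\Phi_i}<\infty$. For $\en{\cdot}$-a.e.\ $a$ and every $\alpha\in[0,1)$, the weak solutions of \eqref{i_eq} which satisfy, for some $C<\infty$,
\begin{equation}\label{i_growth_pde}
|u(x,t)|\leq C\left(1+|x|+|t|^{\frac12}+|\Phi(x,t)|\right)^{1+\alpha}
\end{equation}
are exactly the functions $c+\xi\cdot\Phi$.
\end{theorem}

The local boundedness is purely qualitative. For symmetric $a$, condition \eqref{i_moments} says that $a$ and $a^{-1}$ are integrable. For $a=I+k$ with $k$ skew-symmetric, the equation describes diffusion in a time-dependent incompressible flow, and \eqref{i_moments} says that the stream matrix $k$ is square integrable.

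On the lattice, the coefficients may even vanish.

\begin{corollary}\label{c_rcm}
Let $c_{xy}=c_{yx}\geq0$, for $x\neq y$ in $\Z^d$, be stationary and ergodic conductances with $\en{\sum_xc_{0x}|x|^2}<\infty$. Assume that the edges of positive conductance almost surely form exactly one infinite cluster $\mathcal{C}$, and that, for every $\xi\neq0$,
\begin{equation}\label{i_ahom}
\inf_{f\in L^\infty(\Omega)}\Big\langle\ind_{0\in\mathcal{C}}\sum_xc_{0x}\left(\xi\cdot x+f(\tau_x\omega)-f(\omega)\right)^2\Big\rangle>0.
\end{equation}
Let $\Phi$ be the harmonic coordinates defined by this variational problem. Almost surely on $\{0\in\mathcal{C}\}$, for every $\alpha\in[0,1)$, the harmonic functions on $\mathcal{C}$ with $|u|\leq C(1+|x|+|\Phi|)^{1+\alpha}$ are exactly the functions $c+\xi\cdot\Phi$.
\end{corollary}

At this level of generality there is no Liouville theorem of higher order.

\begin{proposition}\label{p_example}
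For every $d\geq2$ and $\epsilon>0$ there is an ensemble satisfying the assumptions of Corollary~\ref{c_rcm}, with $\mathcal{C}=\Z^d$, for which the harmonic functions with $|u(x)|\leq C(1+|x|)^{2+\epsilon}$ almost surely form an infinite dimensional space.
\end{proposition}

As in Gloria, Neukamm and Otto \cite{GNO} and in \cite{BCF}, Theorem~\ref{t_main} is deduced from the decay of an excess, which measures the distance of a function from the span of the harmonic coordinates. Here the distance is taken in $L^1$ with respect to the law of the walk:
$$\Exc(u;z,n):=\inf_{c\in\R,\,\xi\in\R^d}E^{\tau_z\omega}\left|u(z+Z_n)-c-\xi\cdot M_n\right|.$$
The excess is a seminorm in $u$. By (A3), it is unchanged, for almost every $z=Z_t$, when an affine function of $\Phi$ is added to $u$. If $u$ is caloric up to time $N$ and $t+n\leq N$, the Markov property and Jensen's inequality give
\begin{equation}\label{i_monotone}
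E^\omega\Exc(u;Z_t,n)\leq\Exc(u;0,N).
\end{equation}

The next proposition is a large-scale $C^{1,\alpha}$-estimate in probability. For $\delta\in(0,1)$, define the weight
$$\varrho_N(\omega,x,n):=\left(1+N^{-1}|x|^2+N^{-1}|\Phi(\omega,x,n)|^2\right)^\delta.$$

\begin{proposition}\label{p_regularity}
Assume (A1)--(A4), and fix $m\geq1$ and $\delta,\epsilon\in(0,1)$. There exist random variables $\mathcal{X}_N$, converging to zero in probability, such that for a.e.\ $\omega$, every $N>m$ and every $u$ which is caloric up to time $N$,
$$\Exc(u;0,m)\leq\mathcal{X}_N\,N^{-1+\epsilon}\sup_{x\in\G,\;n\leq N}\frac{|u(x,n)|}{\varrho_N(\omega,x,n)}.$$
\end{proposition}

It is obtained by iterating an improvement of \eqref{i_monotone}. A time interval is split into $K$ blocks. After an event of small probability has been discarded, the excess on an average block is smaller by almost a factor $K$. It is essential that the discarded event does not depend on $u$.

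\begin{proposition}\label{p_step}
Assume (A1)--(A4). There exists $C_0=C_0(d)$ such that, for every even $K\geq C_0$, there are measurable sets $\Gamma_j\subset\Omega\times\G\times\{0,\ldots,K-1\}$, $j\geq0$, with the following properties. Write $n=K^j$ and $\chi_{j,i}:=\ind_{\Gamma_j}(\omega,X_{in},i)$. Then
\begin{equation}\label{i_step_prob}
\limsup_{k\to\infty}\frac1k\sum_{j<k}\frac1K\sum_{i<K}\E\left[1-\chi_{j,i}\right]\leq\frac{C_0}{\log K},
\end{equation}
and, for a.e.\ $\omega$, every $j$ and every $u$ which is caloric up to time $Kn$,
\begin{equation}\label{i_step}
\frac1K\sum_{i<K}E^\omega\left[\chi_{j,i}\Exc(u;Z_{in},n)\right]\leq\frac{C_0\log^3K}{K}\,\Exc(u;0,Kn).
\end{equation}
\end{proposition}

Two ideas take the place of elliptic regularity. The first concerns entropy. By (A2), the entropy of $X_n$ is at most $\frac d2\log n+C$, and the $d$ harmonic coordinates already produce entropy at this rate. On most scales, therefore, the walk retains no information about its past other than the value of $\Phi$.

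To state this, assume after a linear change of $\Phi$ that $\Sigma=I$, and let $\gamma_s$ be the centered Gaussian density with covariance $sI$. Given a block length $n$, and $s>0$ such that $sn$ is an integer, let $\mu_s$ be the law of $X_{sn}$ under $P^\omega$ and set
$$w_s(x):=n^{-\frac12}\Phi(\omega,x,sn),\qquad W_s:=w_s(X_{sn}).$$
For $s<t$, define
$$r_{s,t}(x,y):=\frac{p^\omega(x,sn;y,tn)}{p^\omega(0;y,tn)},\qquad g_{s,t}(v,v'):=\frac{\gamma_{t-s}(v'-v)}{\gamma_t(v')}.$$
Thus $r_{s,t}$ is the density of $(X_{sn},X_{tn})$ with respect to $\mu_s\otimes\mu_t$, and $g_{s,t}$ is the same object for Brownian motion.

\begin{lemma}\label{l_entropy}
Assume (A1)--(A4) and $\Sigma=I$, and let $K\geq4$ be even. There is a set $J\subset\mathbb{N}$ of density one such that, for $s\in\{\frac12,1,\ldots,K-\frac12\}$, $t=s+\frac12$ and $R>0$, as $n=K^j\to\infty$ with $j\in J$,
$$\iint\ind_{|w_t(y)|\leq R}\left|r_{s,t}(x,y)-g_{s,t}(w_s(x),w_t(y))\right|\mu_s(\mathrm{d}x)\,\mu_t(\mathrm{d}y)\to0\quad\textrm{in probability}.$$
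\end{lemma}

The approximation holds only in total variation, and a caloric function may well be carried by the exceptional set. The second idea is to allow this, and to treat the exceptional transitions as a source term in a heat equation. The total mass of the source over all $K$ blocks is bounded, so an average block receives a fraction $1/K$ of it. This matches the gain in the second-order Taylor expansion of the smooth part, and it explains why the threshold is the growth exponent two.

The proofs use the martingale central limit theorem \cite[Corollary~3.1]{HH}. Its hypotheses follow from (A1), (A3) and the ergodic theorem for $(\omega_n)$, and therefore, for a.e.\ $\omega$,
\begin{equation}\label{i_clt}
n^{-\frac12}M_n\;\;\textrm{converges in law under }P^\omega\textrm{ to the centered Gaussian with covariance }\Sigma.
\end{equation}
The ergodic theorem also shows that $n^{-1}E^\omega|M_n|^2\to\operatorname{tr}\Sigma$ in $L^1(\Omega)$.

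Liouville theorems in homogenization originate with Avellaneda and Lin \cite{AL} in the periodic case. The first-order theorem for uniformly elliptic ergodic systems is proved in \cite{GNO}. Higher orders were obtained under quantified ergodicity by Fischer and Otto \cite{FO} and, for parabolic equations, by Armstrong, Bordas and Mourrat \cite{ABM}.

For degenerate elliptic systems, Bella, Fehrman and Otto \cite{BFO} proved the first-order theorem when $a\in L^p(\Omega)$ and $a^{-1}\in L^q(\Omega)$ with $\frac1p+\frac1q\leq\frac2d$. Bella and Sch\"affner \cite{BS} established local boundedness and the Harnack inequality for scalar equations under the essentially optimal condition $\frac1p+\frac1q<\frac2{d-1}$. In high dimensions these tools are thus unavailable under \eqref{i_moments}. For time-dependent conductances, the invariance principle of Andres, Chiarini, Deuschel and Slowik \cite{ACDS} likewise uses high moments. The recent works \cite{AADKM,Lau} replace pointwise ellipticity by coarse-grained ellipticity conditions. For stationary incompressible flows, Fehrman \cite{Fehrman} proved a first-order Liouville theorem when the stream matrix is in $L^d$, or in $L^{2+\delta}$ if $d=2$. Square integrability is the condition under which Kozma and T\'oth \cite{KT} proved the central limit theorem on the lattice.

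The closest earlier work in method is that of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}. They made the entropy method of Kaimanovich and Vershik \cite{KV} quantitative, and so excluded non-constant sublinear harmonic functions on diffusive stationary graphs of polynomial growth. They also showed that the harmonic functions of linear growth on a supercritical Bernoulli percolation cluster form a space of dimension $d+1$. That result uses Gaussian heat kernel estimates, and it was extended to all orders by Armstrong and Dario \cite{AD}. To the author's knowledge, the passage from sublinear to subquadratic growth without any regularity theory is new. The verification of (A4) for \eqref{i_eq} is Nash's entropy argument \cite{Nash}, which was adapted to doubly stochastic environments by T\'oth \cite{Toth}.

Some limitations should be stated. The method uses the Markov property and does not cover systems. Growth is measured pointwise, whereas \cite{BCF} uses $L^2$-averages; for uniformly elliptic scalar equations the two are equivalent by local boundedness. Proposition~\ref{p_regularity} holds in probability, and an almost sure version is not proved. Finally, the example of Proposition~\ref{p_example} has long edges, so it does not decide the question of higher orders in the setting of Theorem~\ref{t_pde}.

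Sections~2 to 8 prove the seven statements above in the order in which they appear. Theorem~\ref{t_pde} and Corollary~\ref{c_rcm} are deduced from Theorem~\ref{t_main}, which rests on Proposition~\ref{p_regularity}, and hence on Proposition~\ref{p_step} and Lemma~\ref{l_entropy}.

\section{The proof of Theorem~\ref{t_main}}

For each $m\geq1$ and each rational $\delta\in(\frac12,1)$, apply Proposition~\ref{p_regularity} with $\epsilon=1-\delta$. Convergence in probability implies that $\liminf_N\mathcal{X}_N=0$ almost surely. Fix $\omega$ such that this holds for all of these pairs, and such that \eqref{i_clt} holds.

Let $u$ be caloric and satisfy \eqref{i_growth}, and choose $\delta$ with $2\delta\geq1+\alpha$. Then $|u|\leq CN^\delta\varrho_N$ up to time $N$. Hence $\Exc(u;0,m)\leq C\mathcal{X}_N$ for every $N>m$, and so $\Exc(u;0,m)=0$ for every $m$. Since finite dimensional subspaces of $L^1$ are closed, the sets
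$$\mathcal{A}_m:=\left\{(c,\xi)\;:\;u(Z_m)=c+\xi\cdot M_m\;\;P^\omega\textrm{-a.s.}\right\}$$
are non-empty affine subspaces of $\R^{d+1}$. They decrease with $m$, because $u(Z_m)$ and $M_m$ are martingales. They are therefore eventually constant and have a common element. This element is unique by \eqref{i_clt} and the invertibility of $\Sigma$, which completes the proof.

\section{The proof of Theorem~\ref{t_pde}}

Set $\Lambda:=|a\as^{-1}a^T|$, so that, for all $\xi,\zeta\in\R^d$,
\begin{equation}\label{p_cs}
|\xi\cdot a\zeta|^2\leq\Lambda|\xi|^2\,\zeta\cdot a\zeta.
\end{equation}
The time shifts act ergodically on the spatially invariant random variables, and this action has at most countably many eigenvalues. After changing the unit of time, it may thus be assumed that $\en{\cdot}$ is ergodic under shifts by $\R^d\times\Z$.

\subsection{The construction of the walk}

On bounded cylinders the equation is uniformly parabolic, and the classical local theory applies, see Aronson \cite{Aronson}. For $z=(x,t)$ with $x\in B_R$, and for $t'<t$, every solution near $\overline{B}_R\times[t',t]$ satisfies
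\begin{equation}\label{p_rep}
u(z)=\int_{B_R}p_R(z;y,t')u(y,t')\dd y+\int u\dd\pi_R^{z,t'}.
\end{equation}
Here $p_R>0$ is the Dirichlet fundamental solution, and $\pi_R^{z,t'}$ is a non-negative measure on the lateral boundary. The kernels $p_R$ increase with the domain and satisfy the Chapman--Kolmogorov equation. Since the adjoint equation has the same form, their integral in either spatial variable is at most one. The limit $p:=\lim_Rp_R$ inherits these properties and is covariant under shifts.

Fix $T>0$, and let $v(z)$ be the mass of $\pi_{2R}^{z,-T}$. This is a solution in $B_{2R}\times(-T,0]$, with $0\leq v\leq1$ and vanishing initial data. Let $\eta$ be a cutoff for $B_R$ in $B_{2R}$ with $|\nabla\eta|\leq2/R$. Testing first with $\eta^2v$ and then with $\eta^2$, and using \eqref{p_cs}, gives
$$\iint\eta^2\nabla v\cdot a\nabla v\leq4\iint\Lambda|\nabla\eta|^2\quad\textrm{and}\quad\int\eta^2v(\cdot,0)\leq4\iint\Lambda|\nabla\eta|^2.$$
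For $x\in B_R$, the ball $B_{3R}(x)$ contains $B_{2R}$. Monotonicity in the domain and stationarity therefore yield
\begin{equation}\label{p_exit}
\en{|\pi_R^{0,-T}|}=\Big\langle1-\int p_R(0;y,-T)\dd y\Big\rangle\leq C(d)\en{\Lambda}\frac{T}{R^2}.
\end{equation}
In particular, $p(0;\cdot,-T)$ is almost surely a probability density.

Define $\tau_{x,t}a:=a(\cdot+x,\cdot-t)$, and let the walk of Section~1 have steps of density $p(0;\cdot,-1)$. Estimate \eqref{p_exit} gives $\PP(|X_n|>R)\leq Cn/R^2$, which implies (A2). For bounded $f\geq0$, stationarity gives
\begin{equation}\label{p_invariant}
\Big\langle\int p(0;y,-T)f(\tau_{y,T}a)\dd y\Big\rangle=\Big\langle f\int p(-y,T;0)\dd y\Big\rangle=\en{f}.
\end{equation}
Indeed, the last integral is at most one, and the choice $f=1$ shows that it has mean one. Hence $\en{\cdot}$ is invariant.

If $f\in L^2(\Omega)$ is invariant for the chain, then $\E(f(\omega_1)-f(\omega_0))^2=0$. Since $p>0$, it follows that $f\circ\tau_{y,1}=f$ for a.e.\ $y$, and then for every $y$ by the continuity of shifts in $L^2(\Omega)$. These shifts generate $\R^d\times\Z$, so $f$ is constant. This proves (A1).

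\subsection{The entropy bound}

Let $a_l$ be equal to $a$ where $|a|+|\as^{-1}|\leq l$, and to the identity elsewhere. These fields are stationary, bounded and uniformly elliptic, and they satisfy \eqref{i_moments} uniformly in $l$. Let $q=q_l(\cdot,T)$ be the kernel $p(0;\cdot,-T)$ for $a_l$, and let $H(T):=-\en{\int q\log q}$. The Gaussian bounds of \cite{Aronson} justify the computation
$$H'(T)=\Big\langle\int\frac{\nabla q\cdot a_l\nabla q}{q}\Big\rangle\geq\frac{\en{\int|\nabla q|}^2}{1+\en{|\as^{-1}|}},$$
where the inequality uses the Cauchy--Schwarz inequality and \eqref{p_invariant}. The Jensen and Sobolev inequalities give $\int q\log q\leq d\log(C\int|\nabla q|)$. Therefore $H'\geq ce^{-2H/d}$, and $H(1)\geq-C$ uniformly in $l$.

By distinguishing the cases $q\leq e^{-|y|}$ and $q>e^{-|y|}$, every probability density $q$ is seen to satisfy
\begin{equation}\label{p_negative}
\int q\log_-q\leq\int|y|\,q+C(d).
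\end{equation}
With \eqref{p_exit}, this bounds $\en{\int q_l\log_+q_l}$ at $T=1$ uniformly in $l$. On each bounded cylinder $a_l=a$ for large $l$, so $\liminf_lq_l(\cdot,1)\geq p_R(0;\cdot,-1)$ for every $R$. Fatou's lemma now proves (A4).

\subsection{The construction of $\Phi$}

Fix $i$. For the uniformly elliptic field $a_l$, it is shown in \cite[Lemma~2 and Section~3]{BCF} that there is a whole-space solution with stationary gradient $F_l\in L^2(\Omega)$ such that
$$\en{F_l}=e_i\quad\textrm{and}\quad\en{F_l\cdot a_lF_l}\leq\en{e_i\cdot a_lF_l}.$$
By \eqref{p_cs}, the fields $(a_l)_{\mathrm{s}}^{1/2}F_l$ are bounded in $L^2(\Omega)$. Along a subsequence they converge weakly to a limit, written $\as^{1/2}F$. By dominated convergence, $(a_l)_{\mathrm{s}}^{-1/2}\to\as^{-1/2}$ and $a_l(a_l)_{\mathrm{s}}^{-1/2}\to a\as^{-1/2}$ strongly in $L^2(\Omega)$. Hence $F_l\rightharpoonup F$ and $a_lF_l\rightharpoonup aF$ weakly in $L^1(\Omega)$.

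It follows that $\en{F}=e_i$, that $\en{F\cdot aF}<\infty$, and that the space-time field $(F,\nabla\cdot aF)$ is almost surely curl-free. Its primitive $\Phi_i$ has a locally square integrable gradient and is a weak solution, so it is continuous. With the normalization $\Phi_i(0)=0$, the increments of $\Phi_i$ are stationary. This is the first identity in (A3), for the function $(x,n)\mapsto\Phi(x,-n)$.

\subsection{The mean value property}

Fix $T>0$ and write $\pi_R=\pi_R^{0,-T}$. The function $\Phi_i^2$ solves the equation with right hand side $-2\nabla\Phi_i\cdot a\nabla\Phi_i$. Duhamel's formula therefore gives
\begin{equation}\label{p_duhamel}
\int p_R(0;y,-T)|\Phi(y,-T)|^2\dd y+\int|\Phi|^2\dd\pi_R\leq Q:=2\sum_i\int_{-T}^0\int p(0;y,t)\,\nabla\Phi_i\cdot a\nabla\Phi_i\dd y\dd t.
\end{equation}
Although the right hand side of the equation is only locally integrable, it has a sign. The formula holds for almost every starting point by duality, and it extends to every point by the continuity of $\Phi$, the Chapman--Kolmogorov equation and monotone convergence.

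By \eqref{p_invariant}, $\en{Q}<\infty$. In particular $\E|M_1|^2<\infty$. By \eqref{p_exit} and Fatou's lemma, $\liminf_RR^2|\pi_R|<\infty$ almost surely.

Let $u$ be any solution on a neighborhood of $\{t\leq0\}$ which satisfies \eqref{i_growth_pde}, and set $\delta=\frac{1+\alpha}2$. H\"older's inequality and \eqref{p_duhamel} give, for large $R$,
$$\int|u|\dd\pi_R\leq C\left(R^2|\pi_R|+Q\right)^\delta|\pi_R|^{1-\delta},$$
which tends to zero along a subsequence. The first term in \eqref{p_rep} converges by dominated convergence. Thus, almost surely and simultaneously for all such $u$,
\begin{equation}\label{p_mean}
u(z)=\int p(z;y,t')u(y,t')\dd y
\end{equation}
holds for $z=0$ and $t'=-T$. The growth condition is invariant under shifts. By stationarity and Fubini's theorem, \eqref{p_mean} therefore also holds for $t'\in\Z$ at almost every later point $z$, and at almost every point of each later integer time slice.

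Taking $u=\Phi_i$ shows that $E^\omega M_1=0$. If $\xi\cdot\Sigma\xi=0$, then $\xi\cdot\Phi(\cdot,-1)$ vanishes, since $p>0$. By stationarity, $\xi=\en{\nabla(\xi\cdot\Phi)}=0$. This completes the proof of (A3).

Finally, let $u$ solve \eqref{i_eq} and satisfy \eqref{i_growth_pde}. After a shift in time, it may be assumed that $u$ is defined for $t<1$. By \eqref{p_mean}, the function $(x,n)\mapsto u(x,-n)$ is caloric. Theorem~\ref{t_main} and the positivity of $p$ yield $c$ and $\xi$ such that $u-c-\xi\cdot\Phi$ vanishes at all negative integer times. By \eqref{p_mean} and continuity, it vanishes identically. The converse statement is immediate, and the proof is complete.

\section{The proof of Corollary~\ref{c_rcm}}

Let $c_0:=\sum_xc_{0x}$, which is integrable. Consider the walk with $p(\omega,x)=c_{0x}/c_0$, and replace $\en{\cdot}$ by the probability measure proportional to $c_0\ind_{0\in\mathcal{C}}\en{\cdot}$. The chain $(\omega_n)$ is reversible for this measure. An invariant function of the chain is constant along $\mathcal{C}$. Since $\mathcal{C}$ is unique, that constant is a shift-invariant random variable. This proves (A1).

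The bound (A2) is the classical forward-backward martingale estimate, compare \cite{DFGW}. Let $b(\omega):=E^\omega X_1$. The variables $X_k-X_{k-1}-b(\omega_{k-1})$ are martingale differences. By reversibility, the variables $X_{k-1}-X_k-b(\omega_k)$ are martingale differences in reversed time. The sum over $k\leq n$ of the former, minus that of the latter, is $2X_n+b(\omega_n)-b(\omega_0)$. Hence $\E|X_n|^2\leq Cn$.

The coordinates are constructed in the usual way, see Biskup \cite{Biskup}. In the Hilbert norm appearing in \eqref{i_ahom}, let $\xi\cdot\Phi(\omega,x)$ be the projection of $\xi\cdot x$ onto the orthogonal complement of the gradients $f(\tau_x\omega)-f(\omega)$. It is a limit of a linear function plus gradients, so it sums to zero around cycles and extends to $\mathcal{C}$ with stationary increments. Orthogonality says that it is harmonic, and $\xi\cdot\Sigma\xi$ is a positive multiple of \eqref{i_ahom}. This proves (A3).

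A harmonic function with the stated growth is integrable along the walk, and is therefore caloric. The corollary follows from Theorem~\ref{t_main}, since the walk visits every point of $\mathcal{C}$ with positive probability.

\section{The proof of Proposition~\ref{p_example}}

Let $\vartheta$ be a uniformly distributed $2$-adic integer. For $x=(x_1,x')\in\Z\times\Z^{d-1}$, let the level $k(x)$ be the $2$-adic valuation of $x_1+\vartheta$. The levels are almost surely finite, and they form a stationary and ergodic field in which level $k$ has density $2^{-k-1}$.

Fix $q>1$. Join each site $x$ of level zero to $x\pm2e_1$ and to $x\pm e_j$, $j\geq2$, by edges of conductance one. Join each site $x$ of level $k\geq0$ to the one site among $x\pm2^ke_1$ which has level $k+1$, by an edge of conductance $(2q)^{-k}$. Every site of level $k+1$ then has two neighbors of level $k$, and the graph is connected. Moreover,
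$$\Big\langle\sum_xc_{0x}|x|^2\Big\rangle\leq C\sum_{k\geq0}2^{-k}(2q)^{-k}4^k<\infty.$$
Condition \eqref{i_ahom} follows by keeping only the edges within level zero and applying Jensen's inequality, since gradients have mean zero on these edges.

For $z\in\Z^{d-1}$, let $h_z$ be a function on $\Z^{d-1}$, of at most linear growth, whose discrete Laplacian is $-\ind_{\{z\}}$. Set $t_k:=\sum_{j<k}(4q)^j$ and
$$u_z(x):=h_z(x')+\ind_{x'=z}\,t_{k(x)}.$$
On the line $x'=z$, the edge between levels $k$ and $k+1$ carries the current $(2q)^{-k}(t_{k+1}-t_k)=2^k$. These currents balance at every site of positive level. At level zero, the unit current cancels the Laplacian of $h_z$. On all other lines $u_z$ is constant. Hence $u_z$ is harmonic.

The function $u_z$ is unbounded on the line $x'=z$ and constant on every other line, so these functions are linearly independent. For each $\epsilon'>0$, the Borel--Cantelli lemma gives $2^{k(x)}\leq C(1+|x_1|)^{1+\epsilon'}$ almost surely. Therefore
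$$|u_z(x)|\leq C(1+|x|)^{(1+\epsilon')(2+\log_2q)},$$
and it remains to choose $q-1$ and $\epsilon'$ small.

\section{The proof of Proposition~\ref{p_regularity}}

For $N>m$, define
$$\mathcal{Y}_N(\omega):=\min_{m<n\leq N}\int\varrho_N(\omega,y,n)\Exc\left(p^\omega(\cdot\,;y,n);0,m\right)\mathrm{d}y.$$
If $u$ is caloric up to time $N$, then $u(Z_m)=\int p^\omega(Z_m;y,n)u(y,n)\dd y$ for $m<n\leq N$. The excess is a continuous seminorm on $L^1(P^\omega)$, so $\Exc(u;0,m)\leq\mathcal{Y}_N\sup|u|/\varrho_N$. It is therefore enough to prove that $\mathcal{X}_N:=N^{1-\epsilon}\mathcal{Y}_N$ tends to zero in probability.

Let $\kappa\in(0,\epsilon)$. Choose an even $K\geq C_0$ so large that $\theta:=C_0K^{-1}\log^3K$ satisfies
\begin{equation}\label{r_K}
\theta\leq1,\qquad2\theta^{1-\frac\kappa2}\leq K^{-1+\kappa}\qquad\textrm{and}\qquad\frac{2C_0}{\log K}<\kappa^2.
\end{equation}
Fix $j_0$ with $K^{j_0}\geq m$. Given a large $N$, let $k$ be such that $K^k<N\leq K^{k+1}$.

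\subsection{The iteration along the walk}

Let $i_{j_0},\ldots,i_{k-1}$ be independent uniform variables in $\{0,\ldots,K-1\}$, independent of the environment and of the walk. They are included in $E^\omega$ and $\PP$ below. Define
$$T_j:=\sum_{l=j}^{k-1}i_lK^l\quad\textrm{for}\;\;j_0\leq j\leq k,\qquad T:=T_{j_0}.$$
The intervals $[T_j,T_j+K^j]$ are nested, and $T_k=0$. Call step $j$ good if
$$\left(\omega_{T_{j+1}},\,X_{T_j}-X_{T_{j+1}},\,i_j\right)\in\Gamma_j,$$
and let $S$ be the number of good steps. By (A1), this triple has the same law as $(\omega,X_{iK^j},i)$ with $i$ uniform. Hence \eqref{i_step_prob}, \eqref{r_K} and Markov's inequality show that the event
$$\mathcal{G}:=\left\{S\geq(1-\tfrac\kappa2)k\right\}$$
has probability at least $1-\kappa$ for large $k$.

Let $u$ be caloric up to time $K^k$, and set $e_j:=\Exc(u;Z_{T_j},K^j)$. Let $\mathcal{F}_j$ be generated by $i_j,\ldots,i_{k-1}$ and the walk up to time $T_j$. Apply \eqref{i_monotone} and \eqref{i_step} in the environment $\omega_{T_{j+1}}$. By the Markov property,
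$$E^\omega[e_j\,|\,\mathcal{F}_{j+1}]\leq e_{j+1}\quad\textrm{and}\quad E^\omega[\ind_{\{j\textrm{ is good}\}}e_j\,|\,\mathcal{F}_{j+1}]\leq\theta e_{j+1}.$$
Consequently $E^\omega[\theta^{-\ind_{\{j\textrm{ is good}\}}}e_j\,|\,\mathcal{F}_{j+1}]\leq2e_{j+1}$. The goodness of step $j$ is $\mathcal{F}_j$-measurable, so iteration gives $E^\omega[\theta^{-S}e_{j_0}]\leq2^ke_k$. The excess of a caloric function is non-decreasing in its last argument. With \eqref{r_K}, it follows that
\begin{equation}\label{r_decay}
E^\omega\left[\ind_{\mathcal{G}}\Exc(u;Z_T,m)\right]\leq K^{-(1-\kappa)k}E^\omega|u(Z_{K^k})|.
\end{equation}

\subsection{The transfer to the origin}

Set $L:=K^k+1$. For a.e.\ $y$, the function $u_y:=p^\omega(\cdot\,;y,L)$ is caloric up to time $K^k$ and has mean $p^\omega(0;y,L)$. By (A2) and (A3), there is $B<\infty$, independent of $N$, such that
$$\mathcal{G}':=\mathcal{G}\cap\left\{|X_T|^2+|M_T|^2\leq BN\right\}$$
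has probability at least $1-2\kappa$.

Since $m<L-T\leq N$, the choice $n=L-T$ is admissible in the definition of $\mathcal{Y}_N(\omega_T)$. By (A3), on $\mathcal{G}'$ the weight centered at $Z_T$ is bounded by a constant times the weight centered at the origin. Thus, on $\mathcal{G}'$,
$$\mathcal{Y}_N(\omega_T)\leq C\int\varrho_N(\omega,y,L)\Exc(u_y;Z_T,m)\dd y.$$
The event $\mathcal{G}$ does not depend on $y$, so \eqref{r_decay} can be integrated in $y$. Using (A2) and (A3) again,
$$\E\left[\ind_{\mathcal{G}'}\mathcal{Y}_N(\omega_T)\right]\leq CN^{-1+\kappa}\,\E\varrho_N(\omega,Z_L)\leq CN^{-1+\kappa},$$
with $C$ independent of $N$.

Finally, $\omega_T$ has law $\en{\cdot}$. Since $\kappa<\epsilon$, Markov's inequality gives $\limsup_N\PP(\mathcal{X}_N>b)\leq2\kappa$ for every $b>0$. As $\kappa$ was arbitrary, the proof is complete.

\section{The proof of Proposition~\ref{p_step}}

Assume without loss of generality that $\Sigma=I$. Fix a large even $K$, and let $\eta\in(0,\frac1{3K})$ be a parameter which will be chosen in terms of $K$ and $d$. The constants $C$ depend only on $d$, and the constants $C_K$ only on $d$ and $K$.

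Let $n=K^j\to\infty$ with $j$ in the set $J$ of Lemma~\ref{l_entropy}. The notation $o(1)$ stands for a random variable which does not depend on $u$ and which tends to zero in $\en{\cdot}$-probability, for fixed $K$ and $\eta$. Finitely many such terms occur. The environment is called \emph{regular} if each of them is as small as is required where it appears. The probability that $\omega$ is regular tends to one.

For a finite signed measure $\sigma$ on $\R^d$, let $|\sigma|$ denote its total variation, and let $\|\sigma\|_{\BL}$ be the supremum of $\int f\dd\sigma$ over $1$-Lipschitz functions with $|f|\leq1$. By \eqref{i_clt}, the law of $W_s$ is within $o(1)$ of $\gamma_s$ in this norm.

\subsection{The construction of the good states}

Choose $L$ such that a standard Gaussian vector has norm greater than $L$ with probability at most $\eta$, and set
$$A:=\sqrt{K}\log K,\qquad R_i:=A+(K+1-i)L\quad\textrm{for}\;\;1\leq i\leq K.$$
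It will be shown that there are sets $G_i\subset\{|w_i|\leq R_i\}$, depending measurably on $\omega$, such that
\begin{equation}\label{s_large}
\mu_i\left(\{|w_i|\leq R_i\}\setminus G_i\right)=o(1),
\end{equation}
and such that, for regular $\omega$ and $1\leq i<K$,
\begin{equation}\label{s_lower}
r_{i,i+1}(x,y)\geq k_i(x,y):=(1-\eta)\,g_{i,i+1}(w_i(x),w_{i+1}(y))\,\ind_{G_i}(x)\ind_{G_{i+1}}(y).
\end{equation}
This pointwise bound comes from composing two half steps.

Choose $R\geq R_1$ so large that, for $|v|,|v'|\leq R_1$,
$$\int_{B_R}\gamma_{\frac12}(v''-v)\gamma_{\frac12}(v'-v'')\dd v''\geq(1-\tfrac\eta2)\gamma_1(v'-v).$$
For $s\in\{\frac12,1,\ldots,K-\frac12\}$ and $t=s+\frac12$, define
$$\hat g_s(x,y):=g_{s,t}(w_s(x),w_t(y))\ind_{|w_s(x)|\leq R}\ind_{|w_t(y)|\leq R},\qquad\Delta_s:=(\hat g_s-r_{s,t})_+.$$
The functions $\hat g_s$ are bounded by a constant $B=B(d,K,R)$. Lemma~\ref{l_entropy} gives $\iint\Delta_s\dd\mu_s\dd\mu_t=o(1)$.

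For $\rho>0$, let $G_i$ be the set of $x$ with $|w_i(x)|\leq R_i$ and $0<p^\omega(0;x,in)<\infty$ which satisfy
$$\int\Delta_{i-\frac12}(x',x)\,\mu_{i-\frac12}(\mathrm{d}x')\leq\rho\quad\textrm{and}\quad\int\Delta_i(x,x')\,\mu_{i+\frac12}(\mathrm{d}x')\leq\rho,$$
the last condition being omitted for $i=K$. Markov's inequality gives \eqref{s_large}.

For $x\in G_i$, $y\in G_{i+1}$ and $s=i+\frac12$, the Chapman--Kolmogorov equation and \eqref{i_clt} give
\begin{align*}
r_{i,i+1}(x,y)&\geq\int(\hat g_i-\Delta_i)(x,x')\,(\hat g_s-\Delta_s)(x',y)\,\mu_s(\mathrm{d}x')\\
&\geq\int\hat g_i(x,x')\hat g_s(x',y)\,\mu_s(\mathrm{d}x')-2B\rho\\
&\geq(1-\tfrac\eta2)\,g_{i,i+1}(w_i(x),w_{i+1}(y))-o(1)-2B\rho.
\end{align*}
The function $g_{i,i+1}$ is bounded below on $\overline{B}_{R_1}\times\overline{B}_{R_1}$. Hence \eqref{s_lower} follows once $\rho$ is fixed sufficiently small.

\subsection{The decomposition of a non-negative caloric function}

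Let $\omega$ be regular. Let $u\geq0$ be caloric up to time $Kn$ with $E^\omega u(Z_{Kn})=1$, and write $u_i:=u(\cdot,in)$. Let $\lambda_i$ and $\nu_i$ be the images under $w_i$ of $\ind_{G_i}\mu_i$ and $\ind_{G_i}u_i\mu_i$. Then $|\nu_i|\leq1$ and, by \eqref{i_clt} and \eqref{s_large},
\begin{equation}\label{s_lambda}
\|\lambda_i-\ind_{B_{R_i}}\gamma_i\|_{\BL}=o(1).
\end{equation}

For $1\leq i<K$, define
$$U_i(v):=\int g_{i,i+1}(v,v')\,\nu_{i+1}(\mathrm{d}v'),\qquad b_i(x):=\int(r_{i,i+1}-k_i)(x,y)u_{i+1}(y)\,\mu_{i+1}(\mathrm{d}y).$$
By \eqref{s_lower}, $b_i\geq0$. Since $u$ is caloric,
\begin{equation}\label{s_split}
u_i=b_i+(1-\eta)U_i(w_i)\quad\mu_i\textrm{-a.e.\ on}\;\;G_i.
\end{equation}
Let $\beta_i$ be the image of $\ind_{G_i}b_i\mu_i$ under $w_i$, and let $\beta_K:=\nu_K$. These non-negative measures are the source terms produced by the exceptional transitions.

For $1\leq i<l\leq K$, define
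$$\mathcal{B}_{i,l}\sigma(v):=\gamma_i(v)\int g_{i,l}(v,v')\,\sigma(\mathrm{d}v').$$
The kernel $v\mapsto\gamma_i(v)g_{i,l}(v,v')$ is the density of a Brownian bridge. It is Gaussian, with
\begin{equation}\label{s_bridge}
\textrm{mean}\;\;\frac ilv'\quad\textrm{and covariance}\;\;\frac{i(l-i)}{l}I\geq\frac12I.
\end{equation}
Therefore these operators preserve mass and satisfy $\mathcal{B}_{i,l}\mathcal{B}_{l,l'}=\mathcal{B}_{i,l'}$. Also $\|\mathcal{B}_{i,l}\sigma\|_{L^1}\leq C\|\sigma\|_{\BL}$, because the kernel is a Lipschitz function of $v'$ with values in $L^1$.

The function $\gamma_iU_i=\mathcal{B}_{i,i+1}\nu_{i+1}$ has mass at most $\eta$ outside $B_{R_i}$, since $\nu_{i+1}$ is supported in $\overline{B}_{R_i-L}$. Moreover, $U_i$ is bounded and Lipschitz on $\overline{B}_{R_i}$, uniformly in $u$ and $n$. Hence \eqref{s_lambda} and \eqref{s_split} give
\begin{equation}\label{s_recursion}
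\nu_i=\beta_i+\mathcal{B}_{i,i+1}\nu_{i+1}+\sigma_i,\qquad\|\sigma_i\|_{\BL}\leq2\eta+o(1)\leq3\eta.
\end{equation}

Taking masses in \eqref{s_recursion} and summing over $i$ yields the key bound
\begin{equation}\label{s_mass}
\sum_{l=1}^K|\beta_l|\leq|\nu_1|+3K\eta\leq2.
\end{equation}
Iterating \eqref{s_recursion} yields the Duhamel formula
\begin{equation}\label{s_duhamel}
\int|U_i-V_i|\,\gamma_i\leq CK\eta,\quad\textrm{where}\quad V_i(v):=\sum_{l=i+1}^K\int g_{i,l}(v,v')\,\beta_l(\mathrm{d}v').
\end{equation}

\subsection{The estimate for the smooth part}

Let $\mathcal{I}:=\{i\;:\;K/\log K\leq i\leq K-2\}$. For $i\in\mathcal{I}$ and $|v|\leq A$, define the affine function
$$\ell_{i,v}(v'):=\int V_{i+1}(v+\zeta)\left(1+\zeta\cdot(v'-v)\right)\gamma_1(\zeta)\dd\zeta.$$
With respect to $\gamma_1(\cdot-v)$, it has the same mean and the same mean gradient as $V_{i+1}$. By \eqref{s_bridge} and \eqref{s_mass}, $\gamma_{i+1}V_{i+1}\leq C$, and so $V_{i+1}(v')\leq C_Ke^{|v'|^2/4}$. It follows that the coefficients of $\ell_{i,v}$ are bounded, and Lipschitz in $v$, with a constant $C_K$ that does not depend on $\eta$.

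It will be shown that
\begin{equation}\label{s_smooth}
\sum_{i\in\mathcal{I}}\int_{B_A}\int\gamma_i(v)\gamma_1(v'-v)\left|V_{i+1}(v')-\ell_{i,v}(v')\right|\mathrm{d}v'\dd v\leq C\log^3K.
\end{equation}
The Gaussian Poincar\'e inequality in $L^1$ states that $\int|f-\int f\gamma_1|\,\gamma_1\leq C\int|\nabla f|\,\gamma_1$, see \cite{Pisier}. Write $h=i+1$. Two applications of this inequality bound the $i$-th term of \eqref{s_smooth} by
$$C\int|\nabla^2V_h|\,\psi\gamma_h,\quad\textrm{where}\quad\psi(v'):=\int_{B_A}\gamma_i(v)g_{i,h}(v,v')\dd v\leq1.$$
If $|v'|\geq4A$, then \eqref{s_bridge} and Chebyshev's inequality give $\psi(v')\leq C|v'|^{-2}$. Hence $\psi(v')|v'|^2\leq CA^2$ for all $v'$.

For $l>h$ and fixed $v''$,
$$|\nabla_{v'}^2g_{h,l}(v',v'')|\leq Cg_{h,l}(v',v'')\left(\frac1{l-h}+\frac{|v''-v'|^2}{(l-h)^2}\right).$$
Write $v'=\frac hlv''+\zeta$, so that
$$\frac{v''-v'}{l-h}=\frac{v'}h-\frac{l\zeta}{h(l-h)}.$$
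Under the density $\gamma_h(v')g_{h,l}(v',v'')$, the last term has second moment $d(\frac1h+\frac1{l-h})$, by \eqref{s_bridge}. Therefore, uniformly in $v''$,
$$\int|\nabla_{v'}^2g_{h,l}(v',v'')|\,\psi(v')\gamma_h(v')\dd v'\leq C\left(\frac1{l-h}+\frac1h+\frac{A^2}{h^2}\right).$$
The sum of the right hand side over $K/\log K\leq h<l$ is at most $C\log^3K$. Integrating against $\beta_l(\mathrm{d}v'')$, summing over $l$ and using \eqref{s_mass} proves \eqref{s_smooth}.

\subsection{The proof of excess decay}

For $i\in\mathcal{I}$, let $G_i':=G_i\cap\{|w_i|\leq A\}$. For $x\in G_i'$, use $\ell_{i,w_i(x)}(w_{i+1})$ as a competitor in the definition of $\Exc(u;(x,in),n)$, and abbreviate it by $\ell$. Split $r_{i,i+1}$ into $r_{i,i+1}-k_i$ and $k_i$, and use \eqref{s_split} at time $i+1$. With all integrals taken over $x\in G_i'$ and all $y$, with respect to $\mu_i\otimes\mu_{i+1}$,
\begin{multline*}
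E^\omega\left[\ind_{G_i'}(X_{in})\Exc(u;Z_{in},n)\right]\leq\iint(r_{i,i+1}-k_i)u_{i+1}+\iint k_ib_{i+1}\\
+\iint(r_{i,i+1}-k_i)|\ell|+\iint k_i\left|(1-\eta)U_{i+1}(w_{i+1})-\ell\right|.
\end{multline*}

The first term is at most $|\beta_i|$. The second is at most $|\beta_{i+1}|$, because $\int k_i\dd\mu_i\leq\int r_{i,i+1}\dd\mu_i=1$.

For the third term, \eqref{s_lambda} and $R_{i+1}\geq A+L$ give, for $x\in G_i'$,
$$\int k_i(x,y)\,\mu_{i+1}(\mathrm{d}y)\geq(1-\eta)^2-o(1).$$
Hence $\iint(r_{i,i+1}-k_i)\leq3\eta$. Furthermore, $|\ell|\leq C_K(1+|w_{i+1}|)$ and $E^\omega|W_{i+1}|^2\leq dK+o(1)$. By the Cauchy--Schwarz inequality, the third term is at most $C_K\sqrt\eta$.

The fourth term is the integral, against $\lambda_i\otimes\lambda_{i+1}$ over $\overline{B}_A\times\overline{B}_{R_{i+1}}$, of a function which is bounded and Lipschitz uniformly in $u$ and $n$. By \eqref{s_lambda}, these measures may be replaced by Gaussians at the cost of $o(1)$. Since $g_{i,i+1}(v,v')\gamma_{i+1}(v')=\gamma_1(v'-v)$, estimate \eqref{s_duhamel} bounds the result by the $i$-th term of \eqref{s_smooth} plus $CK\eta$.

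Sum over $i$, use \eqref{s_mass} and \eqref{s_smooth}, and choose $\eta$ small in terms of $K$ and $d$. For regular $\omega$, this gives
\begin{equation}\label{s_final}
\sum_{i\in\mathcal{I}}E^\omega\left[\ind_{G_i'}(X_{in})\Exc(u;Z_{in},n)\right]\leq C\log^3K\;E^\omega|u(Z_{Kn})|
\end{equation}
for non-negative $u$, by homogeneity. A general caloric $u$ is the difference of the caloric extensions of the positive and negative parts of $u(\cdot,Kn)$, so \eqref{s_final} holds for it as well. Applying \eqref{s_final} to $u-c-\xi\cdot\Phi$ and minimizing over $c$ and $\xi$ proves \eqref{i_step} for
$$\Gamma_j:=\left\{(\omega,x,i)\;:\;\omega\textrm{ is regular},\;i\in\mathcal{I},\;x\in G_i'\right\}\quad\textrm{if}\;\;j\in J,$$
and $\Gamma_j:=\emptyset$ otherwise.

Finally, $\PP(|W_i|>A)\leq dK/A^2$. By \eqref{s_large}, as $j\to\infty$ in $J$,
$$\limsup\frac1K\sum_{i<K}\E[1-\chi_{j,i}]\leq\frac{K-|\mathcal{I}|}K+\frac{d}{\log^2K}\leq\frac{C}{\log K}.$$
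Since $J$ has density one, this proves \eqref{i_step_prob} and completes the proof.

\section{The proof of Lemma~\ref{l_entropy}}

\subsection{The entropy of the walk}

For $m\geq1$, define
$$H_m:=-\E\log p^\omega(0;Z_m),\qquad\Psi(m):=H_m-\tfrac d2\log m.$$
The density of $X_m$ is an average of translates of the densities $p(\omega_{m-1},\cdot)$. The convexity of $q\log_+q$, together with (A1) and (A4), shows that $\log_+p^\omega(0;Z_m)$ is integrable. The negative part is integrable by (A2) and \eqref{p_negative}, which holds on either choice of $\G$. Thus $H_m$ is finite.

Compare the law of $X_m$ with the probability density proportional to $e^{-|x|/\sqrt m}$. The non-negativity of relative entropy and (A2) give
\begin{equation}\label{e_upper}
\sup_m\Psi(m)<\infty.
\end{equation}

\subsection{The comparison with Brownian motion}

Fix $0<s<t$, and let $n\to\infty$ through values for which $sn$ and $tn$ are integers. By (A1),
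\begin{equation}\label{e_information}
\E\log r_{s,t}(X_{sn},X_{tn})=H_{tn}-H_{(t-s)n}.
\end{equation}
Define
$$D(v):=\int\gamma_{t-s}(v-w_s(x))\,\mu_s(\mathrm{d}x),\qquad\tilde r(x,y):=\frac{\gamma_{t-s}(w_t(y)-w_s(x))}{D(w_t(y))}.$$
Like $r_{s,t}$, the function $\tilde r$ is a probability density with respect to $\mu_s\otimes\mu_t$. Since $\Sigma=I$,
$$-\E\log\gamma_{t-s}(W_t-W_s)=\tfrac d2\log(2\pi e(t-s)).$$

By \eqref{i_clt}, $D\to\gamma_t$ uniformly on $\R^d$, almost surely. Thus $D(W_t)$ converges in law to $\gamma_t(\mathcal{N})$, where $\mathcal{N}$ has density $\gamma_t$. Since $D$ is bounded above by a constant, Fatou's lemma gives
$$\limsup_{n\to\infty}\E\log D(W_t)\leq\int\gamma_t\log\gamma_t=-\tfrac d2\log(2\pi et).$$
Combining these facts with \eqref{e_information} and Pinsker's inequality,
\begin{equation}\label{e_deficit}
\frac12\Big\langle\iint|r_{s,t}-\tilde r|\dd\mu_s\dd\mu_t\Big\rangle^2\leq\E\log\frac{r_{s,t}}{\tilde r}(X_{sn},X_{tn})\leq\Psi(tn)-\Psi((t-s)n)+\epsilon_n,
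\end{equation}
where $\epsilon_n\to0$. In particular, $\Psi$ is asymptotically non-decreasing: for fixed $0<t'<t$,
\begin{equation}\label{e_monotone}
\liminf_{n\to\infty}\left(\Psi(tn)-\Psi(t'n)\right)\geq0.
\end{equation}

\subsection{The choice of scales}

Let $d_j:=\Psi(K^{j+1})-\Psi(K^{j-1})$. By \eqref{e_monotone}, the negative part of $d_j$ tends to zero. By \eqref{e_upper}, the telescoping sums $\sum_{j=1}^kd_j$ are bounded above. Hence
$$\frac1k\sum_{j=1}^k|d_j|\to0,$$
and there is a set $J$ of density one along which $d_j\to0$.

Let $n=K^j$ with $j\in J$, and let $t=s+\frac12\leq K$. Two applications of \eqref{e_monotone} give
$$\limsup\left(\Psi(tn)-\Psi(\tfrac n2)\right)\leq\limsup\left(\Psi(Kn)-\Psi(\tfrac nK)\right)=0.$$
By \eqref{e_deficit}, $\iint|r_{s,t}-\tilde r|\dd\mu_s\dd\mu_t\to0$ in probability. On the set $\{|w_t(y)|\leq R\}$, the ratio
$$\frac{g_{s,t}(w_s(x),w_t(y))}{\tilde r(x,y)}=\frac{D(w_t(y))}{\gamma_t(w_t(y))}$$
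converges uniformly to one, almost surely. Since $\tilde r$ has integral one, it may be replaced by $g_{s,t}$ on this set, and the proof is complete.

\end{document}
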